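\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{\bf Isolated singularities of a critical elliptic system:\\ radial asymptotics and its failure in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns positive solutions of the two-coupled system with critical exponent
\[
\begin{cases}
-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1}\\
-\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1}
\end{cases}\quad\text{in }B_1\setminus\{0\}\subset\R^n,
\]
where $q=\frac2{n-2}$ and $\mu_1,\mu_2,\beta>0$. For a single equation, Caffarelli, Gidas and Spruck proved that every singular solution is asymptotic to a radial solution. We prove this for the system when $n=3,4$, and we show that it is false in every dimension $n\ge24$: for suitable coefficients there is a solution which is not asymptotic to any radial solution. We also prove that the singularity is removable exactly when the Pohozaev invariant vanishes, which settles the cases left open by Chen, Yang and Yu.
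\end{abstract}

\section{Introduction and Main results}

We study the behavior near the origin of positive $C^2$ solutions of
\begin{equation}\label{S}
\begin{cases}
-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1}\\
-\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1}
\end{cases}\quad\text{in }B_1\setminus\{0\}\subset\R^n,
\end{equation}
where $n\ge3$ and $\mu_1,\mu_2,\beta>0$. Put $p=2q+1$.

For $\frac n{n-2}<p<\frac{n+2}{n-2}$, Yang and Zou \cite{YZ} analyzed this system in $\R^n\setminus\{0\}$, as a step towards the classification of isolated singularities in a ball. Their monotonicity formula forces blow-up limits to be homogeneous. At the critical exponent the monotone quantity becomes a constant, and it no longer selects a limit. This is the case treated here, so from now on
\[
p=\frac{n+2}{n-2},\qquad q=\frac2{n-2},\qquad \delta:=\frac{n-2}2 .
\]
With $t=-\ln|x|$ and $\theta=x/|x|$, the function $w(t,\theta)=|x|^\delta(u(x),v(x))$ satisfies
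\begin{equation}\label{PDE}
w_{tt}+\Delta_\theta w=\nabla V(w),\qquad V(w)=\frac{\delta^2}2|w|^2-F(w),
\end{equation}
where $F(w)=\frac1{p+1}\big(\mu_1w_1^{p+1}+2\beta w_1^{q+1}w_2^{q+1}+\mu_2w_2^{p+1}\big)$. The Pohozaev invariant
\[
K(u,v)=\int_{\Sp}\Big(\frac12|w_t|^2-\frac12|\nabla_\theta w|^2-V(w)\Big)d\theta
\]
does not depend on $t$. Radial solutions correspond to orbits of the Hamiltonian system
\begin{equation}\label{ODE}
\varphi''=\nabla V(\varphi).
\end{equation}

The model for our questions is the theorem of Caffarelli, Gidas and Spruck on the single equation, later refined by Korevaar, Mazzeo, Pacard and Schoen.

\medskip
\noindent{\bf Theorem A} \cite{CGS,KMPS} {\it Let $u>0$ solve $-\Delta u=u^p$ in $B_1\setminus\{0\}$. If its Pohozaev invariant vanishes, the singularity is removable. Otherwise $u=(1+o(1))u_0$ as $x\to0$, where $u_0$ is a radial singular solution in $\R^n\setminus\{0\}$, and $|x|^\delta u_0$ is periodic in $\ln|x|$.}
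\medskip

Theorem A was extended to the rotation invariant system $-\Delta{\bf u}=|{\bf u}|^{p-1}{\bf u}$ in \cite{COS,GKS}. For the system in \eqref{S} posed in $\R^n\setminus\{0\}$, Chen and Lin \cite{CL} proved that singular solutions are radial and that $K=0$ only for smooth solutions. In the punctured ball, the best result known to us is the following recent theorem of Chen, Yang and Yu. A bar denotes the average over spheres centered at $0$.

\medskip
\noindent{\bf Theorem B} \cite{CYY} {\it Let $(u,v)$ be a positive solution of \eqref{S}.
\begin{itemize}
\item[(1)] Near $0$ one has $u,v\le C|x|^{-\delta}$, $u=(1+O(|x|))\bar u$ and $v=(1+O(|x|))\bar v$.
\item[(2)] $K(u,v)\le0$, and $K(u,v)<0$ if and only if $\liminf_{x\to0}|x|^\delta(u+v)>0$.
\item[(3)] If $K(u,v)=0$, the singularity is removable provided that $n\ge5$, or that $n=4$ and either $\beta>\min\{\mu_1,\mu_2\}$ or $\beta=\mu_1=\mu_2$.
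\end{itemize}}

Two parts of Theorem A are missing from Theorem B. The first is {\it whether $K=0$ always implies removability}. For $n=3$ this is stated as an open problem in \cite{CYY}. Our first result answers it.

\begin{theorem}\label{T1}
Let $n\ge3$, $\mu_1,\mu_2,\beta>0$, and let $(u,v)$ be a positive solution of \eqref{S}. Then $K(u,v)=0$ if and only if $u$ and $v$ extend to functions in $C^2(B_1)$.
\end{theorem}

The second and main question is {\it whether every singular solution is asymptotic to a radial solution}. Theorem B (1) does not give this, since $(\bar u,\bar v)$ is not a solution. The answer depends on the dimension.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(1)] Let $n\in\{3,4\}$ and $\mu_1,\mu_2,\beta>0$. For every positive solution $(u,v)$ of \eqref{S} there is a positive radial solution $(u_0,v_0)$ in a smaller punctured ball such that
\[
u=(1+O(|x|))u_0,\qquad v=(1+O(|x|))v_0\qquad\text{as }x\to0 .
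\]
\item[(2)] Let $n\ge24$. There exist $\mu_1,\mu_2,\beta>0$ and a positive solution $(u,v)$ of \eqref{S}, with $C^{-1}|x|^{-\delta}\le u,v\le C|x|^{-\delta}$, such that
\begin{equation}\label{fail}
\limsup_{x\to0}|x|^\delta\big(|u-u_0|+|v-v_0|\big)>0
\end{equation}
for every nonnegative radial solution $(u_0,v_0)$ in any punctured ball. The ratio $\beta^2/(\mu_1\mu_2)$ can be taken arbitrarily small.
\end{itemize}
\end{theorem}

A positive solution in $\R^n\setminus\{0\}$ is either bounded near $0$ or radial, by \cite{CL} or \cite[Theorem 2.1]{YZ}. So \eqref{fail} holds for all of these as well. In high dimensions, therefore, even a complete list of the solutions in the punctured space would not give the asymptotics of all isolated singularities.

\begin{remark}
We do not decide the second question for $5\le n\le23$. The coefficients in (2) are specially chosen, and in (1) we do not assert that $(u_0,v_0)$ extends to a positive solution in $\R^n\setminus\{0\}$.
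\end{remark}

\begin{remark}
For the Yamabe equation with a non-flat background metric, even the upper bound $u\le C|x|^{-\delta}$ can fail in high dimensions \cite{HJWXZ}. Our example is of another kind. The metric is flat, the system is conformally invariant, and the solution satisfies sharp two-sided bounds and is asymptotically symmetric.
\end{remark}

Let us explain the role of the dimension. The average $\bar w$ solves \eqref{ODE} up to an error which is quadratic in the non-radial part of $w$. For $n=3,4$ this error decays faster than orbits of \eqref{ODE} can separate, so $\bar w$ follows a true orbit.

For $n\ge5$ and suitable coefficients, we find an orbit $\gamma$ homoclinic to a positive equilibrium with exponents $\pm i\sqrt{n-2}$ and $\pm\Lambda$, where $\Lambda^2$ is close to $(n-2)(n-4)/4$. In particular, singular solutions in $\R^n\setminus\{0\}$ need not be periodic, as was suspected in \cite{CYY}. A radial solution which runs along $\gamma$ again and again, with waiting times $T_k\to\infty$, must have $T_{k+1}/T_k\to1$. On the other hand, a spherical harmonic of degree two decays like $e^{-\rho t}$ with $\rho=\sqrt{n+2}$, and its square pushes each copy of $\gamma$ towards $t=+\infty$. If $2\rho<\Lambda$, this push can balance the attraction of the preceding copy. We then get a solution of \eqref{PDE} with $T_{k+1}/T_k\to\Lambda/(\Lambda-2\rho)>1$. The inequality $(n-2)(n-4)>16(n+2)$ holds exactly for $n\ge24$.

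Several tools come from earlier work. The monotone functions in the proof of Theorem \ref{T1} are those of Chen and Lin \cite{CL}, and the Jacobi fields are used as in \cite{KMPS}. Homoclinic loops of saddle-centers were studied through Moser's normal form and reversibility in \cite{Lerman,MHO}. The gluing follows the general scheme of X.-B. Lin \cite{Lin}, with weighted spaces as in \cite{MP}.

Sect.\ 2 contains the proofs of Theorem \ref{T2} (1) and Theorem \ref{T1}. In Sect.\ 3 we construct the homoclinic orbit and prove the lemmas about it. Theorem \ref{T2} (2) is proved in Sect.\ 4. The letters $C,c$ stand for positive constants which may change, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Radial asymptotics and removable singularities}

In this section $n\in\{3,4\}$, so that $F$ is a polynomial. Let $w$ correspond to a positive solution of \eqref{S}. By Theorem B (1) and interior estimates, $w$ is bounded in $C^2$ for large $t$, and $w-\bar w\to0$ in $C^1$ as $t\to\infty$. We have $w_i=\bar w_i(1+\eta_i)$ with $\eta_i=O(e^{-t})$ and $\bar\eta_i=0$. When we average \eqref{PDE}, the terms linear in $\eta$ drop out, and
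\begin{equation}\label{avg}
\bar w_i''=\delta^2\bar w_i-\big(1+O(e^{-2t})\big)\partial_iF(\bar w),\qquad i=1,2 .
\end{equation}

\begin{lemma}\label{Lhess}
In the operator norm, $\limsup_{t\to\infty}\|4I+D^2V(\bar w(t))\|\le\frac{15}2$.
\end{lemma}

\begin{proof}
Let $t_j\to\infty$ and $\bar w(t_j)\to z$. The function $g_i(z)=\partial_iF(z)/z_i$ is a homogeneous polynomial of degree $p-1$ with nonnegative coefficients. By \eqref{avg} and the Harnack inequality, a subsequence of $\bar w_i(t_j+\cdot)/\bar w_i(t_j)$ converges to a positive solution of
\[
h_i''=\big(\delta^2-g_i(z_1h_1,z_2h_2)\big)h_i\quad\text{in }\R,\qquad h_i(0)=1 .
\]
The function $y=h_i'/h_i$ satisfies $y'\le\delta^2-y^2$ on the whole line, so $|y|\le\delta$. In particular $h_i\ge e^{-\delta|t|}$. We integrate the derivatives of the nonnegative functions $e^{\mp\delta t}(\delta h_i\pm h_i')$ over the half-lines $\pm t>0$, and obtain
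\[
2\delta\ge\int_\R e^{-\delta|t|}g_i(z_1h_1,z_2h_2)h_i\,dt\ge g_i(z)\int_\R e^{-(p+1)\delta|t|}dt .
\]
Thus $g_i(z)\le(p+1)\delta^2$. This bound is $\frac32$ for $n=3$ and $4$ for $n=4$.

The matrix $D^2F(\bar w)$ has nonnegative entries, and $(D^2F(\bar w)\bar w)_i=pg_i(\bar w)\bar w_i$. So its largest eigenvalue is at most $p\max_ig_i(\bar w)$. Hence $D^2F(z)\le\frac{15}2I$ for $n=3$, and $D^2F(z)\le12I$ for $n=4$.

For a lower bound, put $b_1=\beta z_1^{q-1}z_2^{q+1}$ and $b_2=\beta z_2^{q-1}z_1^{q+1}$. Then $b_i\le g_i(z)$ and
\[
D^2F(z)\ge\mathcal B:=\begin{pmatrix}qb_1&(q+1)\sqrt{b_1b_2}\\(q+1)\sqrt{b_1b_2}&qb_2\end{pmatrix}\ge-\sqrt{b_1b_2}\,I .
\]
For $n=3$ this gives $D^2F(z)\ge-\frac32I$. For $n=4$ we use $K\le0$. It implies $V(z)\ge0$, and therefore $b_1b_2\le b_1+b_2\le8$. It follows that
\[
\det\big(\mathcal B+\tfrac52I\big)=\tfrac{25}4+\tfrac52(b_1+b_2)-3b_1b_2>0,
\]
so $D^2F(z)\ge-\frac52I$. The spectrum of $(4+\delta^2)I-D^2F(z)$ thus lies in $[-\frac{13}4,\frac{23}4]$ for $n=3$, and in $[-7,\frac{15}2]$ for $n=4$.
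\end{proof}

\noindent{\bf Proof of (1) in Theorem \ref{T2}.}
For large $T$, let $\varphi^T$ be the solution of \eqref{ODE} with the same Cauchy data as $\bar w$ at $t=T$. Put $\psi=\varphi^T-\bar w$ and $N=(|\psi'|^2+4|\psi|^2)^{1/2}$. By \eqref{avg} and Lemma \ref{Lhess}, there are $t_0$ and $\epsilon_0>0$, independent of $T$, such that
\[
|\psi''+4\psi|\le7.6\,|\psi|+Ce^{-2t}\qquad\text{whenever }t\ge t_0\text{ and }|\psi|\le\epsilon_0 .
\]
Since $|\psi||\psi'|\le N^2/4$, we get $|N'|\le1.9N+Ce^{-2t}$ there. As $N(T)=0$,
\[
N(t)\le C\int_t^Te^{1.9(s-t)}e^{-2s}ds\le Ce^{-2t}.
\]
After increasing $t_0$, this bound keeps $|\psi|<\epsilon_0$, so it holds on all of $[t_0,T]$. Letting $T\to\infty$ along a subsequence, we obtain a solution $\varphi$ of \eqref{ODE} on $[t_0,\infty)$ with
\begin{equation}\label{shadow}
|\varphi-\bar w|+|\varphi'-\bar w'|\le Ce^{-2t}.
\end{equation}
The positive superharmonic functions $u,v$ are bounded below near $0$ by a positive constant. Hence $\bar w_i\ge ce^{-\delta t}$. Since $\delta\le1$, \eqref{shadow} gives $\varphi_i=(1+O(e^{-t}))\bar w_i$. Together with Theorem B (1), this proves the assertion with $(u_0,v_0)=|x|^{-\delta}\varphi(-\ln|x|)$.\hfill$\square$

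\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
If $u,v\in C^2(B_1)$, then letting $t\to\infty$ gives $K=0$. Conversely, let $K=0$. By Theorem B (3) we may assume $n\in\{3,4\}$. Let $\varphi$ be as in \eqref{shadow}, with $t_0$ so large that $\varphi$ is positive. Then $\frac12|\varphi'|^2=V(\varphi)$, and $\liminf_{t\to\infty}|\varphi|=0$ by Theorem B (2).

{\it Step 1. We show that $\varphi\to0$.} Otherwise $|\varphi|$ has local minimum points $t_j\to\infty$ with $|\varphi(t_j)|\to0$, and $|\varphi'(t_j)|\le\delta|\varphi(t_j)|$. Along a subsequence,
\[
\varphi(t_j+t)/|\varphi(t_j)|\to Ae^{-\delta t}+Be^{\delta t}\quad\text{in }C^1_{loc}(\R),
\]
where $A,B\in[0,\infty)^2$ and $|A+B|=1$. Minimality gives $|A|=|B|$, and the vanishing of the energy gives $A\cdot B=0$. Exchanging the components if necessary, we see that the limit is
\begin{equation}\label{neck}
2^{-1/2}(e^{-\delta t},e^{\delta t}).
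\end{equation}
In particular $\varphi_1'<0<\varphi_2'$ on $[t_j,t_j+1]$ for large $j$.

As in \cite{CL}, let $f_i=-\frac12(\varphi_i')^2+\frac{\delta^2}2\varphi_i^2-\frac{\mu_i}{p+1}\varphi_i^{p+1}$. Then
\[
f_i'=\beta(\varphi_1\varphi_2)^{q+1}\frac{\varphi_i'}{\varphi_i},\qquad f_1+f_2=\frac\beta{q+1}(\varphi_1\varphi_2)^{q+1}.
\]
At a point where $\varphi_i'=0\le\varphi_i''$ we have $\mu_i\varphi_i^{p-1}\le\delta^2$, and so $f_i>0$.

Since $\varphi_2(t_j)<\varphi_2(t_0)$, the function $\varphi_2'$ has a last zero before $t_j$. There $f_2>0$, and $f_2$ increases from that point to $t_j$. Hence $f_2(t_j)>0$. After $t_j+1$, the function $f_1$ decreases until the first zero of $\varphi_1'$, where it is positive. If there is no such zero, it decreases to $\lim_kf_1(t_k)=0$. In both cases $f_1(t_j+1)\ge0$. Therefore
\[
\beta\int_{t_j}^{t_j+1}(\varphi_1\varphi_2)^{q+1}\frac{|\varphi_1'|}{\varphi_1}\,dt\le f_1(t_j)\le\frac\beta{q+1}(\varphi_1\varphi_2)^{q+1}(t_j).
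\]
We divide by the right-hand side and use \eqref{neck}. This gives $\frac n2=\delta(q+1)\le1$, which is absurd.

{\it Step 2. Conclusion.} Let $0<\epsilon<\delta$. By Step 1, $h=\varphi_1+\varphi_2$ tends to $0$ and satisfies $h''\ge(\delta-\epsilon)^2h$ for large $t$. So $h\le Ce^{-(\delta-\epsilon)t}$, that is, $u+v\le C|x|^{-\epsilon}$. Thus the right-hand sides of \eqref{S} lie in $L^r$ near $0$ for every $r<\infty$. Each of $u,v$ differs from the corresponding Newtonian potential by a harmonic function which is $o(|x|^{2-n})$, and which therefore extends across $0$. Elliptic regularity gives $u,v\in C^2(B_1)$.\hfill$\square$

\section{A homoclinic orbit and crucial lemmas}

We put
\[
\omega=\sqrt{n-2},\qquad\rho=\sqrt{n+2}.
\]
If $P\in(0,\infty)^2$ is a critical point of $V$, then the homogeneity of $F$ gives $D^2V(P)P=-\omega^2P$. We write $\ee=P/|P|$ and $A_0=D^2V(P)$.

\begin{definition}
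Suppose that the second eigenvalue of $A_0$ is $\Lambda^2$, with $\Lambda>0$. A loop is an even solution $\gamma:\R\to(0,\infty)^2$ of \eqref{ODE}, other than $P$, which lies on the one-dimensional unstable manifold of $(P,0)$.
\end{definition}

For a loop there is a vector $\nu\ne0$, orthogonal to $\ee$, such that
\begin{equation}\label{tail}
\gamma(t)=P+e^{-\Lambda|t|}(\nu+o(1))\qquad\text{as }|t|\to\infty,
\end{equation}
and this expansion may be differentiated. Put $A(t)=D^2V(\gamma(t))$. Then $A_{12}<0$ and $A-A_0=O(e^{-\Lambda|t|})$. So at each end, and for $\kappa=0$ or $\kappa\ge2n$, the equation $\phi''=(\kappa+A)\phi$ has a basis of solutions asymptotic to
\begin{equation}\label{basis}
e^{\pm\sqrt{\kappa-\omega^2}\,t}\,\ee,\qquad e^{\pm\sqrt{\kappa+\Lambda^2}\,t}\,\nu ;
\end{equation}
see \cite[Chapter 3]{CoL}.

The formula $\gamma=\frac1{2\delta}e^{-\delta|\cdot|}*\nabla F(\gamma)$ shows that $|\gamma_i'|<\delta\gamma_i$. Hence $Z=e^{-t}(\delta\gamma-\gamma')$ has positive components. From $A\gamma=\delta^2\gamma-p\nabla F(\gamma)$ and $A\gamma'=\gamma'''$ we find
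\begin{equation}\label{Z}
Z''=(n-1+A)Z .
\end{equation}
For compactly supported $\phi=(Z_1\eta_1,Z_2\eta_2)$ it follows that
\[
\int_\R|\phi'|^2+(n-1+A)\phi\cdot\phi=\int_\R\sum_iZ_i^2(\eta_i')^2-A_{12}Z_1Z_2(\eta_1-\eta_2)^2\ge0 .
\]
Therefore $\mathcal A_\kappa=-\frac{d^2}{dt^2}+\kappa+A$ is coercive on $H^1(\R;\R^2)$ for every $\kappa\ge2n$.

\begin{lemma}\label{LPhi}
Let $\gamma$ be a loop with $\Lambda>2\rho$. There is a unique solution of $\mathcal A_{2n}\Phi=0$ with $\Phi-e^{-\rho t}\ee\in H^1(\R;\R^2)$. For some $\tau>0$ it satisfies, with two derivatives,
\begin{equation}\label{Phi}
\Phi=e^{-\rho t}\ee+O(1)\quad(t\le0),\qquad\Phi=\tau e^{-\rho t}\ee+O(e^{-2\rho t})\quad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Since $2n-\omega^2=\rho^2$, the solution is $\Phi=e^{-\rho t}\ee-\mathcal A_{2n}^{-1}\big(e^{-\rho t}(A-A_0)\ee\big)$. By \eqref{basis} and variation of constants, \eqref{Phi} holds for some real $\tau$. The componentwise negative part of $\Phi$ belongs to $H^1$. Testing the equation with it, and using $A_{12}<0$ and coercivity, we get $\Phi\ge0$. If $\tau=0$, then $\Phi$ is asymptotic at $+\infty$ to a nonzero multiple of $e^{-\sqrt{2n+\Lambda^2}\,t}\nu$. This is impossible, because the components of $\nu$ have opposite signs.
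\end{proof}

The force which this mode exerts on the loop is measured by
\begin{equation}\label{M}
M=\frac12\int_\R A'(t)\Phi(t)\cdot\Phi(t)\,dt .
\end{equation}
The integral converges because $\Lambda>2\rho$. Moving the origin of $t$ multiplies $M$ by a positive number.

Next we invert the linearized operator $\mathcal L=\partial_t^2+\Delta_\theta-A(t)$. Fix $\alpha\in(\rho,\frac32\rho)$. Let $X$ be the space of functions $g:\R\times\Sp\to\R^2$ with
\[
g(t,-\theta)=g(t,\theta),\qquad\|g\|:=\|e^{\alpha t}g\|_{L^\infty}<\infty .
\]
Fix also $\chi\in C_c^\infty((-1,1);\R^2)$ with $\int\chi\cdot\gamma'\,dt=1$.

\begin{lemma}\label{Llin}
Let $\gamma$ be a loop with $\Lambda>2\rho$. For $g\in X$ put $c=\int\bar g\cdot\gamma'\,dt$. There is a unique $\xi\in X$ with
\[
\mathcal L\xi=g-c\chi,\qquad\int\bar\xi\cdot\chi\,dt=0 .
\]
Moreover $|\xi|+|\nabla\xi|\le C\|g\|e^{-\alpha t}$.
\end{lemma}

\begin{proof}
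On even functions, $-\Delta_\theta$ has the eigenvalues $\kappa=0$, $\kappa=2n$, and others with $\kappa\ge4(n+2)$. Among the exponents in \eqref{basis}, the numbers $\pm i\omega$ and $\pm\rho$ have real part smaller than $\alpha$ in absolute value. All the others are real and larger than $\frac32\rho$ in absolute value.

Consider first $\mathcal L_\infty=\partial_t^2+\Delta_\theta-A_0$. We solve $\mathcal L_\infty\xi=g$ by integrating from $+\infty$ in the finitely many modes of the first kind. In a mode with exponents $\pm a$, $a>\frac32\rho$, we convolve with $-\frac1{2a}e^{-a|t|}$. This gives a unique solution with $\|\xi(t,\cdot)\|_{L^2(\Sp)}\le C\|g\|e^{-\alpha t}$. Interior estimates give the same bound for $|\xi|+|\nabla\xi|$.

Hence $\mathcal L\mathcal L_\infty^{-1}=I-(A-A_0)\mathcal L_\infty^{-1}$ is a compact perturbation of the identity on $X$. We compute the kernel of $\mathcal L$ in $X$ mode by mode, using \eqref{basis}.
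\begin{itemize}
\item For $\kappa=0$, the solutions which decay at $+\infty$ are the multiples of $\gamma'$.
\item For $\kappa\ge4(n+2)$, a solution which is $O(e^{-\alpha t})$ decays at both ends. It vanishes by coercivity.
\item For $\kappa=2n$, such a solution differs from a multiple of $\Phi$ by a solution in $H^1$, so it is a multiple of $\Phi$. It vanishes because $\tau>0$ and $\alpha>\rho$.
\end{itemize}
So the kernel is spanned by $\gamma'$, and the range has codimension one. As $\alpha<\Lambda$, integration by parts shows that the range is $\{g:\int\bar g\cdot\gamma'\,dt=0\}$. The lemma follows.
\end{proof}

The next lemma describes how a radial solution can follow a loop.

\begin{lemma}\label{Lrigid}
Let $\gamma$ be a loop, let $T_k=t_{k+1}-t_k\to\infty$, and put $m_k=\frac12(t_k+t_{k+1})$. If a solution $\varphi$ of \eqref{ODE} satisfies
\[
\max_{m_{k-1}\le t\le m_k}|\varphi(t)-\gamma(t-t_k)|\to0\qquad\text{as }k\to\infty,
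\]
then $T_{k+1}/T_k\to1$.
\end{lemma}

\begin{proof}
By interpolation the convergence holds in $C^1$, so $\varphi$ has the same energy as $P$. The Hamiltonian is analytic near $(P,0)$, with eigenvalues $\pm\Lambda$ and $\pm i\omega$. By the theorem of Moser and R\"ussmann \cite{Moser,Russ}, there are analytic symplectic coordinates $(\xi_1,\xi_2,\xi_3)\in\R\times\R\times\R^2$ near this point in which the Hamiltonian is a function $\mathcal H(\xi_1\xi_2,|\xi_3|^2)$, with $\partial_1\mathcal H(0)=\Lambda$ and $\partial_2\mathcal H(0)\ne0$. In this chart $\xi_1\xi_2$ and $|\xi_3|$ are conserved, and
\[
\xi_1'=(\partial_1\mathcal H)\xi_1,\qquad\xi_2'=-(\partial_1\mathcal H)\xi_2 .
\]
On the energy level of $P$ we have $|\xi_3|^2\asymp|\xi_1\xi_2|$.

Fix $\ell$ large. For large $k$, the point $(\varphi,\varphi')$ stays in the chart during $[t_k+\ell,t_{k+1}-\ell]$. As $k\to\infty$, its initial position tends to $(\gamma,\gamma')(\ell)$, a nonzero point of the $\xi_2$-axis. Its final position tends to $(\gamma,\gamma')(-\ell)$, a nonzero point of the $\xi_1$-axis. So the value $d_k$ of $|\xi_1\xi_2|$ on this interval is positive, tends to $0$, and satisfies
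\[
\ln(1/d_k)=(\Lambda+o(1))T_k .
\]
At both ends of the interval, the distance of $(\varphi,\varphi')$ from the orbit of $\gamma$ is comparable to $d_k+|\xi_3|\asymp d_k^{1/2}$. The time-$2\ell$ map of the flow is a diffeomorphism near this orbit and preserves it. Hence $d_{k+1}\asymp d_k$, and the conclusion follows.
\end{proof}

We now construct loops. Let $n\ge5$, so that $q<1$. For small $b,\eps>0$ we take
\begin{equation}\label{coef}
\mu_1=\delta^2,\qquad\mu_2=\delta^2\eps^{-q},\qquad\beta=\delta^2b\,\eps^{(1-q)/2}.
\end{equation}
Then $\beta^2/(\mu_1\mu_2)=b^2\eps$. Writing $\varphi=(y,\sqrt\eps\,z)$, we have $V=V_0(y)+\eps V_1(y,z)$, where
\[
V_0(y)=\delta^2\Big(\frac{y^2}2-\frac{y^{p+1}}{p+1}\Big),\qquad V_1(y,z)=V_0(z)-\frac{\delta^2b}{q+1}(yz)^{q+1}.
\]
Note that $V_0''(1)=-\omega^2$ and $V_0'''(1)=-(n+2)$. System \eqref{ODE} becomes
\begin{equation}\label{yz}
y''=V_0'(y)+\eps\,\partial_yV_1(y,z),\qquad z''=\partial_zV_1(y,z),
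\end{equation}
which is smooth up to $\eps=0$.

For $\eps=0$ we may take $y\equiv1$, and then $z''=h(z):=\delta^2(z-z^p-bz^q)$. For small $b$, the function $h$ has two positive zeros. The smaller one, $\sigma$, satisfies $\sigma\to0$ and $b\sigma^{q-1}\to1$ as $b\to0$. Hence
\[
h'(\sigma)\to\Lambda_*^2:=(1-q)\delta^2=\frac{(n-2)(n-4)}4 .
\]
There is an even solution $z_b>\sigma$ which decreases to $\sigma$ on $(0,\infty)$. As $b\to0$, it converges in $C^1_{loc}$ to $z_*=(\frac n{n-2})^{\delta/2}(\cosh t)^{-\delta}$.

Fix $\lambda\in(0,\Lambda_*)$. If $n\ge24$, then $\Lambda_*>2\rho$, and we take $\lambda>2\rho$. For $z\ge\sigma$ we have $bz^{q-1}\le1$, and so $\Lambda_*^2-p\delta^2z^{p-1}\le h'(z)\le\delta^2$. Thus there are $L_0$ and $C$, independent of small $b$, such that $h'>\lambda^2$ on $[\sigma,z_b(L_0)]$ and
\begin{equation}\label{zb}
|z_b'|\le\delta(z_b-\sigma)\le Ce^{-\lambda|t|}\quad\text{in }\R .
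\end{equation}

\begin{proposition}\label{Ploop}
Let $n\ge5$ and let $b>0$ be small. There is a sequence $\eps\to0$ along which \eqref{ODE}, with the coefficients \eqref{coef}, has a loop with $\Lambda>\lambda$ at an equilibrium $P=(y_\eps,\sqrt\eps\,\sigma_\eps)$. A translate $(y,\sqrt\eps\,z)$ of this loop satisfies $z\to z_b$ in $C^1_{loc}(\R)$ and
\begin{equation}\label{bounds}
\frac{|y-y_\eps|+|y'|}\eps+|z-\sigma_\eps|+|z'|\le C\min\{1,e^{\lambda t}\},\qquad\delta z-|z'|\ge c,
\end{equation}
with constants independent of $\eps$.
\end{proposition}

\begin{proof}
Put
\[
J=\delta^2b\int_\R(z_b^{q+1}-\sigma^{q+1})e^{-i\omega t}dt,
\]
which is real. By \eqref{zb}, as $b\to0$ the quotient $J/b$ tends to a positive multiple of
\[
\int_\R(\cosh t)^{-n/2}e^{-i\omega t}dt=2^{\frac n2-1}\frac{|\Gamma(\frac n4+\frac{i\omega}2)|^2}{\Gamma(\frac n2)}>0 .
\]
So $J>0$ for small $b$. We fix such a $b$.

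{\it Step 1. The first excursion.} By the implicit function theorem, \eqref{yz} has an equilibrium $(y_\eps,\sigma_\eps)=(1,\sigma)+O(\eps)$, with $\Lambda^2\to h'(\sigma)>\lambda^2$. Its unstable manifold depends smoothly on $\eps\ge0$. Let $(y,z)$ be the solution on it along which $z$ first increases, with first maximum at $t=0$. As $\eps\to0$, it converges to $(1,z_b)$ in $C^1((-\infty,L])$ for every $L$. Put $\tilde y=y-y_\eps$ and $\tilde z=z-\sigma_\eps$. Then $|\tilde z|+|z'|\le Ce^{\lambda t}$ for $t\le0$.

Let $\Xi=y'+i\omega\tilde y$ and
\[
E=\tfrac12(y')^2-\big(V_0(y)-V_0(y_\eps)\big)-\eps\big(V_1(y,\sigma_\eps)-V_1(y_\eps,\sigma_\eps)\big).
\]
For small $\tilde y$ we have $E\asymp|\Xi|^2$ and $|E'|\le C\eps|y'||\tilde z|$. Hence
\begin{equation}\label{Xi0}
|\Xi(t)|\le C\eps\int_{-\infty}^t|\tilde z| .
\end{equation}
As long as $\Xi=O(\eps)$, the first equation of \eqref{yz} gives
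\begin{equation}\label{Xi}
\Xi'-i\omega\Xi=-\eps\delta^2b\,(z^{q+1}-\sigma_\eps^{q+1})+O(\eps|\Xi|+\eps^2|\tilde z|).
\end{equation}
Therefore, if $L$ is large and then $\eps$ is small, $|\eps^{-1}e^{-i\omega L}\Xi(L)+J|<J/8$.

{\it Step 2. The turning point.} Let $[L,T)$ be the maximal interval on which
\[
\tilde z>0,\qquad z'<0,\qquad|\eps^{-1}e^{-i\omega t}\Xi+J|<J/2 .
\]
The constants in this step do not depend on $L$. On $[L,T)$, conservation of energy gives
\[
c\eps\le\tfrac12(z')^2+E/\eps=V_1(y,z)-V_1(y,\sigma_\eps)\le C(\tilde z^2+\eps\tilde z),
\]
so $\tilde z\ge c\sqrt\eps$. Consequently $z''\ge\frac12\lambda^2\tilde z-C\eps\ge c\tilde z$. Integrating, we get
\[
\int_L^T\tilde z\,dt\le C|z'(L)|,\qquad T-L\le C\eps^{-1/2}.
\]
By \eqref{Xi}, the function $\eps^{-1}e^{-i\omega t}\Xi$ changes on $[L,T)$ by at most $C|z'(L)|+C\sqrt\eps$. This is less than $J/8$ for large $L$ and small $\eps$. So the interval ends with $z'(T)=0<z''(T)$, and
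\begin{equation}\label{turn}
|y'(T)+\eps J\cos\omega T|\le\eps J/4 .
\end{equation}

{\it Step 3. Closing the orbit.} As $z''(T)>0$, the time $T$ depends continuously on $\eps$. It tends to infinity as $\eps\to0$, since $z_b'<0$ on $(0,\infty)$. By \eqref{turn} and the intermediate value theorem, $y'(T)=0$ along a sequence $\eps\to0$. For these $\eps$ the solution is even about $T$, so it is a translate of a loop.

The first bound in \eqref{bounds} follows from \eqref{Xi0}, Step 2 and reflection. The second holds on $(-\infty,L]$ because $\delta z_b-|z_b'|\ge\delta\sigma$. It holds on $[L,T]$ because $z>\sigma_\eps$ and $|z'|\le|z'(L)|\le\delta\sigma/2$ there, if $L$ is large. By reflection it holds everywhere.
\end{proof}

\begin{proposition}\label{Psign}
Let $n\ge24$. If $b$ is small, and then $\eps$ is small, the loops of Proposition \ref{Ploop} satisfy $\Lambda>2\rho$ and $M>0$.
\end{proposition}

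\begin{proof}
We have $\Lambda>\lambda>2\rho$. To find the sign of $M$ we use the translate in \eqref{bounds}. Write $\Phi=(\phi_1,\sqrt\eps\,\phi_2)$. The second component solves
\begin{equation}\label{phi2}
\mathcal D\phi_2:=-\phi_2''+\big(2n+\partial_z^2V_1(y,z)\big)\phi_2=(q+1)\delta^2b\,(yz)^q\phi_1 .
\end{equation}
By \eqref{Z}, the positive function $\zeta=e^{-t}(\delta z-z')$ satisfies $\mathcal D\zeta\ge(n+1)\zeta$. This remains true in the limit $\eps=0$. For each fixed $\eps\ge0$ and large $C$, the function $\cosh(\sqrt{2n}\,t)+C\zeta$ is a positive strict supersolution. Since $\rho<\sqrt{2n}$, the comparison principle for $\mathcal D$ holds among functions which are $O(e^{\rho|t|})$.

{\it Step 1. The limit $\eps\to0$.} In this step the constants may depend on $b$. Let
\[
\|f\|_*=\sup_\R\frac{|f|}{e^{-\rho t}+e^{-t}} .
\]
By \eqref{bounds}, $\zeta\asymp e^{-t}$, and $\partial_z^2V_1(y,z)>0$ on a left half-line independent of $\eps$. So $\mathcal D(e^{-\rho t}+C\zeta)\ge e^{-\rho t}+e^{-t}$, and \eqref{phi2} gives $\|\phi_2\|_*\le C\|\phi_1\|_*$.

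Let $f=\Phi\cdot\ee$. As $\ee=(1+O(\eps),O(\sqrt\eps))$, we have $\|f-\phi_1\|_*\le C\eps\|\phi_1\|_*$. The entries $11$, $12$ and $22$ of $A-A_0$ are bounded by $C\min\{1,e^{\lambda t}\}$ times $\eps$, $\sqrt\eps$ and $1$, respectively. Hence
\[
|f''-\rho^2f|=|(A-A_0)\Phi\cdot\ee|\le C\eps\|\phi_1\|_*\min\{1,e^{-t}\}.
\]
Since $f-e^{-\rho t}$ is bounded, it follows that $|f-e^{-\rho t}|\le C\eps\|\phi_1\|_*e^{-t}$. We conclude that $\|\phi_1-e^{-\rho t}\|_*\le C\eps$ and $\|\phi_2\|_*\le C$.

Along a subsequence, $\phi_2\to\phi$ and $y'/\eps\to\psi$ locally uniformly. Here $\phi$ solves \eqref{phi2} with $(y,z,\phi_1)=(1,z_b,e^{-\rho t})$, and
\[
\psi''+\omega^2\psi=-\delta^2b\,(z_b^{q+1})',\qquad|\psi|\le C\min\{1,e^{\lambda t}\}.
\]
We multiply the last equation by $e^{-2\rho t}$ and integrate. As $4\rho^2+\omega^2=5n+6$,
\[
\int_\R\psi e^{-2\rho t}dt=-\frac{\delta^2b\,S_b}{5n+6},\qquad S_b:=\int_\R(z_b^{q+1})'e^{-2\rho t}dt .
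\]
By \eqref{M},
\[
\frac{2M}\eps=\int_\R V_0'''(y)\frac{y'}\eps\phi_1^2+\Big(\frac d{dt}D^2V_1(y,z)\Big)(\phi_1,\phi_2)\cdot(\phi_1,\phi_2)\,dt .
\]
Since $\lambda>2\rho$, dominated convergence applies and gives
\begin{equation}\label{Mlim}
\frac{2M}\eps\to\delta^2b\Big(\frac{n+2}{5n+6}-q\Big)S_b+R_b .
\end{equation}
The term $R_b$ collects the contributions containing $\phi$. With $C=C(n)$,
\begin{equation}\label{Rb}
|R_b|\le C\int_\R|z_b'|\Big(bz_b^{q-1}|\phi|e^{-\rho t}+\big(z_b^{p-2}+bz_b^{q-2}\big)\phi^2\Big)dt .
\end{equation}

{\it Step 2. The limit $b\to0$.} Now $\eps=0$, and the constants are independent of $b$. Let $H=1+e^{-\rho t}$. Direct computation gives
\[
\mathcal DH\ge\big(n-2+h'(z_b)\big)H,\qquad
\mathcal D(z_bH)\ge(n-2)(1-z_b^{p-1})z_bH+2\rho z_b'e^{-\rho t}.
\]
Recall that $z_b'>0$ for $t<0$ and that $|z_b'|\le\delta z_b$. So $\mathcal DH\ge H$ and $\mathcal D(z_bH)\ge z_bH$ outside a bounded interval independent of $b$. On that interval $\zeta\ge c$, because $z_b\to z_*$. Therefore, on all of $\R$,
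\[
\mathcal D(H+C\zeta)\ge H,\qquad\mathcal D(z_bH+C\zeta)\ge z_bH .
\]
We also have $\zeta\le2\delta z_bH$ and $0\le\mathcal D\phi\le Cbz_b^qH\le C\min\{b,z_b\}H$. By comparison,
\[
|\phi|\le C\min\{b,z_b\}H .
\]
Since $q<1$ and $1+q<p<2$, the bracket in \eqref{Rb} is then at most $Cb^{1+q}H^2$. By \eqref{zb}, $|R_b|\le Cb^{1+q}$. Again by \eqref{zb},
\[
S_b\to2\rho\int_\R z_*^{q+1}e^{-2\rho t}dt>0 .
\]
Finally $\frac{n+2}{5n+6}>\frac15>q$. So for small $b$ every subsequential limit in \eqref{Mlim} is positive.
\end{proof}

\section{Positive solutions without radial asymptotics}

\noindent{\bf Proof of (2) in Theorem \ref{T2}.}
By Proposition \ref{Psign}, we can fix coefficients \eqref{coef} for which there is a loop $\gamma$ with $\Lambda>2\rho$ and $M>0$. Put
\[
\vartheta=\frac\Lambda{\Lambda-2\rho}>1,\qquad\text{and fix }\alpha\text{ with}\quad\rho<\alpha<\rho\min\Big\{\frac32,\frac{2\vartheta}{1+\vartheta}\Big\}.
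\]
Let $Y$ be a spherical harmonic of degree two with $\overline{Y^2}=1$. It is even, and $-\Delta_\theta Y=2nY$. We write $\mathcal N(w)=w_{tt}+\Delta_\theta w-\nabla V(w)$.

\medskip
{\it Step 1. The approximate solution.} Let $t_1$ be large, and let $s=(s_k)_{k\ge2}$ with $s_k\in[-1,1]$. We define $t_k$ and $a_k$ successively by
\begin{equation}\label{times}
a_k=\tau^ke^{-\rho t_k}\quad(k\ge1),\qquad 2\Lambda^2|\nu|^2e^{-\Lambda(t_k-t_{k-1})}=e^{s_k}Ma_k^2\quad(k\ge2).
\end{equation}
After taking logarithms this is a linear equation for $t_k$, and it gives $t_k=\vartheta t_{k-1}+O(k)$. By induction, $t_k\ge(\frac{1+\vartheta}2)^{k-1}t_1$.

In Steps 1--3, $o(1)$ denotes a quantity which tends to $0$ as $t_1\to\infty$, uniformly in $k$ and $s$. Thus $t_k=(\vartheta+o(1))t_{k-1}$ and $\tau^k=e^{o(1)t_k}$. Put
\[
T_k=t_{k+1}-t_k,\qquad m_0=t_1,\qquad m_k=\tfrac12(t_k+t_{k+1}),\qquad I_k=(m_{k-1},m_k),
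\]
and $L=\sqrt{t_1}$. Let $\gamma_k,\Phi_k,\chi_k$ be the translates of $\gamma,\Phi,\chi$ by $t_k$, and set
\[
W_k(t,\theta)=\gamma_k(t)+a_k\Phi_k(t)Y(\theta).
\]
Then $|\mathcal N(W_k)|\le C\tau^{2k}e^{-2\rho t}$ near $I_k$. By \eqref{Phi}, for $t_k\le t\le t_{k+1}$ the leading terms of $a_k\Phi_k$ and $a_{k+1}\Phi_{k+1}$ agree, and
\begin{equation}\label{match}
|a_k\Phi_k-a_{k+1}\Phi_{k+1}|\le C\tau^ke^{-\rho t}\big(e^{-\rho(t-t_k)}+e^{-\rho(t_{k+1}-t)}\big).
\end{equation}
The same bound holds for two derivatives. Since $e^{-\Lambda T_k/2}\asymp a_{k+1}$, we find $W_{k+1}-W_k=O(a_{k+1})$ in $C^2$ for $|t-m_k|\le1$.

For $t>t_1$, let $W$ be equal to $W_k$ on $I_k$, except that on each interval $|t-m_k|\le1$ we pass from $W_k$ to $W_{k+1}$ by a fixed cutoff function. The choice of $\alpha$ gives $a_{k+1}=o(1)e^{-\alpha m_k}$. Hence
\begin{equation}\label{err}
|\mathcal N(W)|=o(1)e^{-\alpha t}\qquad\text{for }t>t_1 .
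\end{equation}

\medskip
{\it Step 2. A fixed point.} Let $g\in X$ with $\|g\|\le1$. By Lemma \ref{Llin}, translated by $t_k$, there are $\xi_k$ and $c_k$ with
\[
\big(\partial_t^2+\Delta_\theta-D^2V(\gamma_k)\big)\xi_k=\mathbf 1_{I_k}g-c_k\chi_k,\qquad|\xi_k|+|\nabla\xi_k|\le Ce^{-\alpha t}.
\]
The constant does not depend on $k$, because a translation multiplies the weight by a constant.

Choose cutoff functions $\eta_k(t)$, depending continuously on the endpoints of $I_k$, which equal $1$ on $I_k$, vanish at distance $L$ from $I_k$, and satisfy $|\eta_k'|+|\eta_k''|\le C/L$. At most two of them are nonzero at any point. Put
\[
\xi=\sum_k\eta_k\xi_k,\qquad w=W+\xi .
\]
Then $|\xi|+|\nabla\xi|\le Ce^{-\alpha t}$, and for $t>t_1$ the function $w$ takes values in a fixed compact subset of $(0,\infty)^2$. There it satisfies
\[
\mathcal N(w)=g-\sum_kc_k\chi_k+\mathcal R(g,s),
\]
where
\begin{align*}
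\mathcal R(g,s)={}&\mathcal N(W)-\big[\nabla V(W+\xi)-\nabla V(W)-D^2V(W)\xi\big]\\
&+\sum_k\Big(2\eta_k'\partial_t\xi_k+\eta_k''\xi_k+\eta_k\big(D^2V(\gamma_k)-D^2V(W)\big)\xi_k\Big).
\end{align*}
On the support of $\eta_k$ we have $W-\gamma_k=o(1)$. Together with \eqref{err}, this gives $|\mathcal R(g,s)|=o(1)e^{-\alpha t}$.

Let $\Pi$ be the nearest point projection of $\R$ onto $[-1,1]$, and consider the map
\[
(g,s)\longmapsto\Big(-\mathbf 1_{\{t>t_1\}}\mathcal R(g,s),\ \big(\Pi(s_k+c_k)\big)_{k\ge2}\Big).
\]
For large $t_1$ it sends $\{\|g\|\le1\}\times\prod_{k\ge2}[-1,1]$ into itself. With the weak-$*$ topology on the first factor and the product topology on the second, this set is convex, compact and metrizable.

The map is continuous. Indeed, along a convergent sequence each $t_k$ converges, so $\mathbf 1_{I_k}g$ converges weakly-$*$ and $c_k$ converges. By interior estimates and the uniqueness in Lemma \ref{Llin}, each $\xi_k$ converges in $C^1_{loc}$. Thus $\mathcal R$ converges locally uniformly, and hence weakly-$*$.

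The Schauder--Tychonoff theorem gives a fixed point. For it,
\begin{equation}\label{fixed}
\mathcal N(w)=-\sum_kc_k\chi_k\quad(t>t_1),\qquad s_k=\Pi(s_k+c_k)\quad(k\ge2).
\end{equation}

\medskip
{\it Step 3. We show that $c_k=0$ for $k\ge2$.} Let $\ell_-=t_{k-1}+L$ and $\ell_+=t_{k+1}-L$. On $[\ell_-,\ell_+]$ put
\[
\zeta=w-\gamma_k,\qquad Q=\nabla V(w)-\nabla V(\gamma_k)-D^2V(\gamma_k)\zeta .
\]
Averaging \eqref{fixed} over $\Sp$ gives $\bar\zeta''-D^2V(\gamma_k)\bar\zeta=\bar Q-c_k\chi_k$. We multiply by $\gamma_k'$ and integrate:
\begin{equation}\label{red}
c_k=\int_{\ell_-}^{\ell_+}\bar Q\cdot\gamma_k'\,dt-\Big[\bar\zeta'\cdot\gamma_k'-\bar\zeta\cdot\gamma_k''\Big]_{\ell_-}^{\ell_+}.
\end{equation}

We first evaluate the boundary terms. Near $\ell_-$ we have $\bar\zeta=\gamma_{k-1}-\gamma_k+\bar\xi$. By \eqref{tail} and $L=\sqrt{t_1}$, at $t=\ell_-$,
\begin{align*}
(\bar\zeta,\bar\zeta')&=e^{-\Lambda L}\big((\nu,-\Lambda\nu)+o(1)\big),\\
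(\gamma_k',\gamma_k'')&=e^{-\Lambda(T_{k-1}-L)}\big((\Lambda\nu,\Lambda^2\nu)+o(1)\big).
\end{align*}
In the same way, the term at $\ell_+$ is $O(e^{-\Lambda T_k})=O(a_{k+1}^2)=o(1)a_k^2$. So by \eqref{times} the bracket in \eqref{red} equals
\[
2\Lambda^2|\nu|^2e^{-\Lambda T_{k-1}}+o(1)a_k^2=(e^{s_k}M+o(1))a_k^2 .
\]

For the integral, write $\zeta=a_k\Phi_kY+r$. By \eqref{match} and $\alpha>\rho$, on $[\ell_-,\ell_+]$ we have $\zeta=o(1)$ and
\[
|r|\le o(1)a_ke^{-\rho(t-t_k)}+Ce^{-\Lambda(t-t_{k-1})}+Ce^{-\Lambda(t_{k+1}-t)}.
\]
Since $|\gamma_k'|\le Ce^{-\Lambda|t-t_k|}$ and $\Lambda>2\rho$,
\begin{gather*}
\int_{\ell_-}^{\ell_+}a_k^2|\Phi_k|^2|\gamma_k'|\,dt\le Ca_k^2,\\
\int_{\ell_-}^{\ell_+}\overline{|r|^2}\,|\gamma_k'|\,dt\le o(1)a_k^2+Ce^{-\Lambda L}\big(e^{-\Lambda T_{k-1}}+e^{-\Lambda T_k}\big)=o(1)a_k^2 .
\end{gather*}
By Taylor's formula, $Q\cdot\gamma_k'=\frac12A'(t-t_k)\zeta\cdot\zeta+o(1)|\zeta|^2|\gamma_k'|$. The Cauchy--Schwarz inequality and \eqref{M} now show that the integral in \eqref{red} equals $(M+o(1))a_k^2$. Therefore
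\[
c_k=Ma_k^2\big(1-e^{s_k}+o(1)\big).
\]
For large $t_1$ this gives $c_k<0$ if $s_k=1$, and $c_k>0$ if $s_k=-1$. Both cases contradict the second equation in \eqref{fixed}. So $|s_k|<1$, and that equation gives $c_k=0$.

\medskip
{\it Step 4. Conclusion.} Fix such a $t_1$. By \eqref{fixed} and elliptic regularity, $w$ is a smooth solution of \eqref{PDE} for $t>t_1+1$, with values in a compact subset of $(0,\infty)^2$. By construction,
\begin{equation}\label{final}
\sup_{I_k\times\Sp}|w-\gamma_k|\to0\qquad\text{and}\qquad\frac{T_{k+1}}{T_k}\to\vartheta>1\qquad\text{as }k\to\infty .
\end{equation}
After a translation in $t$, it gives a positive solution $(u,v)$ of \eqref{S} with $u,v\asymp|x|^{-\delta}$.

Suppose that \eqref{fail} failed for some radial solution. Then a solution $\varphi$ of \eqref{ODE} would satisfy $\sup_\theta|w(t,\theta)-\varphi(t)|\to0$ as $t\to\infty$. By the first part of \eqref{final} and Lemma \ref{Lrigid}, we would get $T_{k+1}/T_k\to1$. This contradicts the second part of \eqref{final}.\hfill$\square$

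\end{document}
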